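\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ngo}{\mathfrak{n}}
\newcommand{\qg}{\mathfrak{q}}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Gl}{\mathrm{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Aut}{\operatorname{Aut}}

\title{On the recognition of oblique and free tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that it is NP-hard to decide whether a tensor of order three is free, and also whether it is oblique, in the sense of Strassen. This separates both properties from tightness, which can be read off the stabilizer. We also characterize them geometrically, as asked by Conner, Gesmundo, Landsberg, Ventura and Wang: each one holds precisely when a natural retraction onto a maximal flat does not increase the Kempf--Ness function. As an application, the existence of a nice basis for a $2$-step nilpotent Lie algebra is shown to be NP-hard to decide.
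\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Much of Strassen's work on the asymptotic complexity of bilinear maps \cite{Str1,Str2} concerns tensors which become sparse, in a controlled way, after a change of bases. Let $T\in A\otimes B\otimes C$ have coefficients $t_{ijk}$ with respect to ordered bases of the three factors. Its {\it support} $S=\{(i,j,k):t_{ijk}\ne 0\}$ is called
\begin{itemize}
\item {\it tight}, if there are injective integer valued functions $\tau_A,\tau_B,\tau_C$ such that $\tau_A(i)+\tau_B(j)+\tau_C(k)=0$ on $S$;
\item {\it oblique}, if it is an antichain for the componentwise order;
\item {\it free}, if any two of its elements differ in at least two coordinates.
\end{itemize}
The tensor itself is said to be tight, oblique or free if its support is so for some choice of ordered bases. Each of these properties implies the next one. Tight tensors are the input of the laser method for matrix multiplication, Strassen's support functionals were first shown to be spectral points on oblique tensors \cite{Str2}, and free tensors are a basic tool in the computation of moment polytopes \cite{Sjm,Frn,CVZ}.

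Since the definitions quantify over all bases, one would like to recognize these classes intrinsically. For the first one this is well understood. A complex tensor is tight if and only if the Lie algebra of its stabilizer in $\Gl(A)\times\Gl(B)\times\Gl(C)$ contains a triple of matrices, each with distinct eigenvalues (see \cite[Section 2.1]{CGL}). This Lie algebra is the solution space of a linear system, so evaluating three discriminants at a random element of it tests tightness in randomized polynomial time. No counterpart was known for the other two classes, and Conner, Gesmundo, Landsberg, Ventura and Wang posed the problem of finding geometric characterizations of obliqueness and freeness \cite[Problem 1.2]{CGL}. Even to exhibit a non-free tensor is delicate. The first explicit ones are due to van den Berg, Christandl, Lysikov, Nieuwboer, Walter and Zuiddam \cite{BCL}, who used the moment map to reduce the question to unitary changes of bases.

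We give the following answer to that problem. Let $X$ be the symmetric space of all triples of Hermitian inner products on $A$, $B$, $C$, and let $f_T(x)$ denote the norm of $T$ with respect to $x\in X$ (the {\it Kempf--Ness function}). There are two classical ways of retracting $X$ onto a maximal flat $F$. One is the nearest point projection $\pi_F$. The other is the {\it Iwasawa retraction} attached to a Weyl chamber at infinity of $F$, which collapses each horocycle of that chamber to the only point where it meets $F$.

\begin{theorem}\label{geom}
Let $T$ be a complex tensor of order three.
\begin{enumerate}
\item[(i)] $T$ is free if and only if $f_T\circ\pi_F\leq f_T$ for some maximal flat $F\subset X$.
\item[(ii)] $T$ is oblique if and only if $f_T\circ\rho\leq f_T$ for some Iwasawa retraction $\rho$ of $X$.
\end{enumerate}
\end{theorem}

These conditions still involve a search for a flat, and one may hope for better ones, as effective as the criterion for tightness. Our main result says that there are none, unless NP-hard problems can be solved efficiently. A tensor is {\it concise} if its slices in each of the three directions are linearly independent.

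\begin{theorem}\label{main}
Let $\FF$ be any subfield of $\CC$. For concise tensors of order three with coefficients in $\{0,1,-1\}$,
\begin{enumerate}
\item[(i)] it is NP-hard to decide whether the tensor is free over $\FF$;
\item[(ii)] it is NP-hard to decide whether the tensor is oblique over $\FF$, even if it is given with a free support.
\end{enumerate}
\end{theorem}

Many problems on tensors are known to be NP-hard \cite{Hst,HllLim}, but to our knowledge the complexity of these two had not been determined. In the proof of part (i), a truth value is encoded by the choice between two bases of a plane, an idea which also occurs in the hardness results for the sign problem of local Hamiltonians \cite{MLH,KMP}. There the change of basis is local by definition. Here it is arbitrary, and the main point is to prevent it from mixing the different planes. We achieve this by attaching to the tensor a nilpotent Lie algebra and enlarging it until its pre-Einstein derivation, an invariant introduced by Nikolayevsky \cite{Nkl} in the study of Einstein solvmanifolds, has each plane as an eigenspace modulo the center.

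The same reduction applies to Lie algebras. We show in Section \ref{nice} that it is NP-hard to decide whether a $2$-step nilpotent Lie algebra has a nice basis, and hence whether it has a basis in which all diagonal metrics have diagonal Ricci tensor.

\section{On the geometry of oblique and free tensors}\label{geometry}

In $\CC^m\otimes\CC^m\otimes\CC^m$, $m\geq 2$, the closure of the set of concise free tensors has dimension $4m^2-3m$, and the closures of the concise oblique and tight ones both have dimension $3m^2+\lceil\frac34m^2\rceil-3m$ (see \cite{CGL}). Thus a generic tensor is not free if $m\geq 4$. Non-free tensors exist already for $m=3$, and a free tensor may degenerate to a non-free one \cite{BCL}.

Sjamaar \cite[Lemma 7.1]{Sjm} and Franz \cite{Frn} observed that the moment map is diagonal on tensors with free support. For nilpotent Lie brackets, Lauret and Will \cite{LW} proved a converse by moving along the orbit of the diagonal torus and using the linear independence of its characters (see also \cite{FC} for other representations). We use their argument in the second paragraph of the proof below.

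Fix ordered bases of $A$, $B$, $C$ and declare them to be orthonormal. In $G=\Gl(A)\times\Gl(B)\times\Gl(C)$ consider the subgroups $K$, $D$ and $N$ of triples of unitary, positive diagonal and lower unitriangular matrices, respectively. Let $\qg$ be the space of triples of Hermitian matrices with zero diagonal. Then $X=K\backslash G$ and $f_T(Kg)=\|g\cdot T\|$. The inner products for which the bases are orthogonal form the maximal flat $F=\{Kd:d\in D\}$, and the orderings single out a chamber at infinity of $F$. Every pair of a maximal flat and such a chamber arises in this way from some ordered bases. Each point of $X$ can be written both as $K\exp(Y)d$ and as $Knd'$, with $Y\in\qg$, $n\in N$ and $d,d'\in D$, and the two retractions are given by
$$
\pi_F(K\exp(Y)d)=Kd, \qquad \rho(Knd')=Kd'.
$$
Theorem \ref{geom} is therefore a consequence of the following statement.

\begin{proposition}\label{retract}
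Let $S$ be the support of $T$ in the given ordered bases.
\begin{enumerate}
\item[(i)] $S$ is free if and only if $\|\exp(Y)d\cdot T\|\geq\|d\cdot T\|$ for all $Y\in\qg$, $d\in D$.
\item[(ii)] $S$ is oblique if and only if $\|nd\cdot T\|\geq\|d\cdot T\|$ for all $n\in N$, $d\in D$.
\end{enumerate}
\end{proposition}

\begin{proof}
The tensor $T'=d\cdot T$ also has support $S$. If $Y\in\qg$, then $Y\cdot T'$ is supported on triples which differ from some element of $S$ in exactly one coordinate. For $S$ free it is thus orthogonal to $T'$, so the convex function $s\mapsto\|\exp(sY)\cdot T'\|^2$ has a minimum at $s=0$. If $n\in N$, then $n\cdot T'-T'$ is supported on triples which are strictly greater than some element of $S$. For $S$ oblique it is thus orthogonal to $T'$, and $\|n\cdot T'\|\geq\|T'\|$.

Conversely, assume either of the two inequalities. Differentiating at $Y=0$, or at $n=1$, we obtain that the slices of $d\cdot T$ in each direction are pairwise orthogonal. In the first direction this means that, for $i\neq i'$,
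$$
\sum_{j,k}t_{ijk}\overline{t_{i'jk}}\,\beta_j^2\gamma_k^2=0, \qquad\mbox{for all }\beta_j,\gamma_k>0.
$$
The monomials $\beta_j^2\gamma_k^2$ are linearly independent, so $t_{ijk}\overline{t_{i'jk}}=0$ for all $j,k$. The other directions are analogous, and hence $S$ is free. This proves (i).

Suppose finally that the inequality in (ii) holds and that $p<q$ are elements of $S$. They differ in $r\in\{2,3\}$ coordinates. Any other element of the box $\{p_1,q_1\}\times\{p_2,q_2\}\times\{p_3,q_3\}$ differs from $p$ or from $q$ in exactly one coordinate, so it is not in $S$. For $z\in\CC$, let $n_z\in N$ send $e_{p_l}$ to $e_{p_l}+ze_{q_l}$ in each factor $l$ with $p_l\ne q_l$, and fix all the other basis vectors. Let $d_s\in D$ fix $e_{p_l},e_{q_l}$ in each factor $l$ and multiply the other basis vectors by $s>0$. As $s\to 0$, $d_sd\cdot T$ tends to a tensor $\alpha e_p+\beta e_q$, where $e_p=e_{p_1}\otimes e_{p_2}\otimes e_{p_3}$ and $\alpha\beta\neq0$. By choosing $d$ we can make $|\beta/\alpha|$ as large as we wish. Take $z$ with $z^r=-\beta/\alpha$. The inequality for $n_z$ and $d_sd$ gives in the limit that
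$$
(1+|z|^2)^r-|z|^{2r}\geq 1+|z|^{2r},
$$
which is false for large $|z|$. Hence $S$ is an antichain.
\end{proof}

\section{Technical preliminaries}\label{prelim}

From now on we replace $A$ and $B$ by their duals and regard a tensor as a bilinear map $T:A\times B\longrightarrow C$, with $T(a_i,b_j)=\sum_kt_{ijk}c_k$. The support is free if and only if each $T(a_i,b_j)$ is a multiple of a basis vector and, for fixed $i$ or for fixed $j$, the nonzero ones among these are multiples of different basis vectors.

Let $\ngo_T=A\oplus B\oplus C$ be the $2$-step nilpotent Lie algebra in which $[a,b]=T(a,b)$ for $a\in A$, $b\in B$, the subspaces $A$ and $B$ are abelian, and $C$ is central. A basis of a Lie algebra, with structure constants $c_{ij}^k$, is {\it nice} if for each $(i,j)$ there is at most one $k$, and for each $(i,k)$ at most one $j$, such that $c_{ij}^k\neq0$. The union of three bases in which $T$ has free support is clearly a nice basis of $\ngo_T$.

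A derivation $\vp$ of a complex Lie algebra $\ngo$ is called {\it pre-Einstein} if it is diagonalizable, has real eigenvalues, and satisfies
\begin{equation}\label{preE}
\tr(\vp\psi)=\tr\psi, \qquad\mbox{for every derivation }\psi\mbox{ of }\ngo.
\end{equation}
The next fact is essentially contained in \cite{Nkl}, and has been used to rule out nice bases in \cite{CBR,DG}. The form we need is proved in the Appendix.

\begin{lemma}\label{adapt}
Let $\vp$ be a pre-Einstein derivation of a complex Lie algebra $\ngo$, and let $\mathcal{B}$ be a nice basis. There is $g\in\Aut(\ngo)$ such that $g\mathcal{B}$ consists of eigenvectors of $\vp$. If $\ngo$ is a direct sum of subspaces, each invariant under $\vp$ and spanned by a subset of $\mathcal{B}$, then $g$ can be chosen to preserve these subspaces.
\end{lemma}

We shall work with tensors assembled from small parts. Suppose that $A$, $B$ and $C$ are direct sums of {\it blocks}, each block being a copy of some $\QQ^d$. The blocks of $A$ and $B$ are called {\it input blocks}. The nonzero components $\beta:E\times E'\longrightarrow Z$ of $T$, where $E$, $E'$, $Z$ are blocks of $A$, $B$, $C$, are its {\it pieces}. We say that $T$ is a {\it network} if
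\begin{itemize}
\item every block occurs in some piece;
\item two different pieces have at most one block in common;
\item in the standard bases, the slices of a piece in any one direction are pairwise orthogonal and have the same norm.
\end{itemize}
It follows that $T(E,E')=Z$ for each piece, that $T$ is concise, and that $[\ngo_T,\ngo_T]=C$. A {\it weight} is a function $w$ on the set of blocks such that $w(Z)=w(E)+w(E')$ for each piece. We identify it with the derivation of $\ngo_T$ which acts by the scalar $w(E)$ on each block $E$.

\begin{lemma}\label{min}
Let $T$ be a network, and let $\vp$ be the real weight which minimizes $\sum_E\dim E\,(\vp(E)-1)^2$, the sum being over all blocks. Then $\vp$ is a pre-Einstein derivation of $\ngo_T\otimes\CC$.
\end{lemma}

\begin{proof}
Let $\psi$ be a derivation, denote by $\psi_E:E\longrightarrow E$ its diagonal blocks, and put $w(E)=\tr\psi_E/\dim E$. Consider a piece $\beta:E\times E'\longrightarrow Z$, and take the $Z$-component of the identity $\psi[u,v]=[\psi u,v]+[u,\psi v]$ for $u\in E$, $v\in E'$. Since no other piece contains two of these three blocks, we get
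$$
\psi_Z\beta(u,v)=\beta(\psi_Eu,v)+\beta(u,\psi_{E'}v).
$$
Pair both sides with $\beta(u,v)$ and sum over the standard bases of $E$ and $E'$. By the condition on the slices, the result is
$$
w(Z)\|\beta\|^2=w(E)\|\beta\|^2+w(E')\|\beta\|^2.
$$
So $w$ is a complex weight. Minimality of $\vp$ gives $\sum_E\dim E\,(\vp(E)-1)w(E)=0$ for all real weights, hence for all complex ones, and this is (\ref{preE}).
\end{proof}

Let $E_1,\dots,E_m$ be the input blocks of a network $T$. A {\it padding} of $T$ is a network obtained by adding, for each $i$, a new input block $L_i=\QQ^{k_i}$, a new block $E_i\otimes L_i$ of $C$, and the piece $(u,v)\mapsto u\otimes v$ on these three blocks. The block $L_i$ is put in $B$ if $E_i\subset A$, and in $A$ otherwise. Paddings allow us to control the pre-Einstein derivation.

\begin{lemma}\label{pad}
Suppose that a network $T$ has a weight whose values $n_1,\dots,n_m$ on the input blocks are distinct positive integers, and let $h=\max n_i$. In time polynomial in $h$ and the size of $T$, one can construct a padding $\widehat{T}$ whose pre-Einstein derivation $\vp$, given by Lemma \ref{min}, satisfies
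$$
\vp(E_i)\ne\vp(E_j)\quad\mbox{for }i\neq j, \qquad \vp(E_i)<\tfrac12<\vp(L_j)\quad\mbox{for all }i,j.
$$
\end{lemma}

\begin{proof}
Put $d_i=\dim E_i$. The restrictions $\lambda=(\lambda_1,\dots,\lambda_m)$ of the real weights of $T$ to the input blocks form a subspace $\Lambda\subset\RR^m$, which contains $n=(n_1,\dots,n_m)$. A real weight of a padding is given by any $\lambda\in\Lambda$ together with arbitrary values $\nu_i$ on the blocks $L_i$. The new blocks contribute
$$
k_i(\nu_i-1)^2+d_ik_i(\lambda_i+\nu_i-1)^2
$$
to the sum in Lemma \ref{min}. For fixed $\lambda$, this is minimal at $\nu_i=1-\frac{d_i}{d_i+1}\lambda_i$, where it equals $\delta_i\lambda_i^2$ with $\delta_i=\frac{d_i}{d_i+1}k_i$.

For each block $Z$ of $C$ in $T$, choose one piece $E_i\times E_j\longrightarrow Z$ and set $\varepsilon_Z=e_i+e_j\in\RR^m$. Define
$$
M=\sum_id_i\,e_ie_i^t+\sum_Z\dim Z\;\varepsilon_Z\varepsilon_Z^t, \qquad b=\sum_id_i\,e_i+\sum_Z\dim Z\;\varepsilon_Z,
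$$
and let $\Delta$ be the diagonal matrix with entries $\delta_i$. Then $\lambda=(\vp(E_i))_i$ is the minimizer on $\Lambda$ of $\la(\Delta+M)\lambda,\lambda\ra-2\la b,\lambda\ra$. The matrix $M$ is positive semidefinite, its entries are nonnegative, and its $i$-th row has sum at most $2b_i$. Also $b_i\geq1$, and neither $M$ nor $b$ depends on the numbers $k_i$.

Now let $s=\sum b_i$ and $R=12sh^2$, and take for $k_i$ the least integer such that $\delta_i\geq Rb_i/n_i$. These integers are polynomially bounded, and
$$
0\leq\delta_i-Rb_i/n_i<1, \qquad \delta_i\geq R/h.
$$
The vector $r=(\Delta+M)n/R-b$ therefore satisfies $0\leq r_i\leq(1+2b_i)h/R$, whence $\|r\|\leq 3sh/R$. Since $y=\lambda-n/R$ lies in $\Lambda$, it is orthogonal to $(\Delta+M)\lambda-b$, and so
$$
\tfrac{R}{h}\|y\|^2\leq\la(\Delta+M)y,y\ra=-\la r,y\ra\leq\tfrac{3sh}{R}\|y\|.
$$
Thus $|\lambda_i-n_i/R|\leq 3sh^2/R^2=1/(4R)$ for all $i$. Consequently the $\lambda_i$ are distinct and lie in $(0,\frac12)$, and then $\nu_i>\frac12$.
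\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

A {\it framing} of a network over $\FF$ is the choice of an ordered basis of $E\otimes\FF$ for each block $E$. We call it {\it free}, or {\it oblique}, if every piece has a free, or oblique, support in these bases. Let us first show that after padding only framings need to be considered.

\begin{proposition}\label{local}
Let $T$ and $\widehat{T}$ be as in Lemma \ref{pad}.
\begin{enumerate}
\item[(i)] If $T$ has a free (resp. oblique) framing over $\QQ$, then $\widehat{T}$ is free (resp. oblique) over $\QQ$.
\item[(ii)] If $\ngo_{\widehat{T}}\otimes\CC$ has a nice basis, in particular if $\widehat{T}$ is free over $\CC$, then $T$ has a free framing over $\CC$.
\item[(iii)] If $\widehat{T}$ is oblique over $\CC$, then $T$ has an oblique framing over $\CC$.
\end{enumerate}
\end{proposition}

\begin{proof}
In this proof $A$, $B$, $C$ denote the spaces of $\widehat{T}$.

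(i) Give $L_i$ its standard basis, and $E_i\otimes L_i$ the product basis in the opposite of the lexicographic order. The new pieces then have oblique support. Elements of the support of $\widehat{T}$ which come from different pieces differ in at least two coordinates, so a free framing makes $\widehat{T}$ free.

For an oblique framing, extend $n$ to a weight of $\widehat{T}$ by $n(L_i)=h+i$. It is still injective on the input blocks. Order the blocks of $A$ and of $B$ by increasing weight and those of $C$ by decreasing weight, breaking ties arbitrarily, and concatenate their bases. Let $p\leq q$ be elements of the support, coming from pieces with blocks $(E,E',Z)$ and $(H,H',Y)$. Then
$$
n(E)\leq n(H),\qquad n(E')\leq n(H'),\qquad n(E)+n(E')\geq n(H)+n(H'),
$$
so $E=H$ and $E'=H'$. The two pieces coincide, and hence $p=q$.

(ii) We complexify all spaces. By Lemma \ref{adapt}, there is a nice basis $\mathcal{B}$ of eigenvectors of $\vp$. The derived algebra $C$ is spanned by brackets of elements of $\mathcal{B}$, so it is spanned by $\mathcal{B}\cap C$. The remaining elements project, along $C$, onto a basis of $A\oplus B$ formed by eigenvectors of $\vp$. By Lemma \ref{pad} each $E_i$ is a whole eigenspace of $\vp|_{A\oplus B}$, and thus some of these projections form a basis of $E_i$. As $C$ is central, projecting does not change the brackets. For a piece $E_i\times E_j\longrightarrow Z$ of $T$, the block $Z=[E_i,E_j]$ is therefore spanned by $\mathcal{B}\cap Z$, and the coefficients of the piece in the bases so obtained are structure constants of $\mathcal{B}$. Since $\mathcal{B}$ is nice, the framing is free.

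(iii) Take ordered bases in which $\widehat{T}$ has oblique support. Their union is nice, so by the second part of Lemma \ref{adapt} we may assume that they consist of eigenvectors of $\vp$, without changing the coefficients of $\widehat{T}$. As in (ii), they contain a basis of each block of $T$. With the induced orders, the support of each piece is a subset of an antichain.
\end{proof}

An instance of the problems we reduce from is a finite set of {\it variables} together with a family of $3$-element subsets, the {\it clauses}. We assume that every variable lies in some clause, and we write each clause in a fixed order as $(x,y,z)$. The following two questions are NP-complete.
\begin{enumerate}
\item[(a)] Is there a set of variables meeting each clause in exactly one element? (See \cite{Sch} and \cite[Problem LO4]{GJ}.)
\item[(b)] Can the variables be given signs $\pm$ in such a way that each clause receives both signs? (See \cite{Lvs,Sch}.)
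\end{enumerate}

For each question we construct a network. In both of them, some input blocks equal to $\QQ^2$ are {\it labeled} by variables. Besides the blocks attached to the clauses, which are described below, each variable labels one further block of $A$ and one further block of $B$. For every block $P$ of $A$ and every block $Q$ of $B$ with the same label, we include a new block $\QQ$ of $C$ and the piece
\begin{equation}\label{det}
P\times Q\longrightarrow\QQ, \qquad (u,v)\mapsto u_1v_2-u_2v_1.
\end{equation}
Let us call {\it frame} a basis considered up to order and scaling. The piece (\ref{det}) has free support if and only if $P$ and $Q$ carry the same frame. Indeed, freeness says that each basis vector on one side pairs to zero with, i.e. is proportional to, a basis vector on the other side. In a free framing, all the blocks labeled by a variable $x$ therefore carry one and the same frame $\Phi(x)$. Two frames will play a role:
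$$
\Phi_0=\{e_1,e_2\}, \qquad \Phi_1=\{e_1+e_2,\;e_1-e_2\}.
$$

\begin{proof}[Proof of Theorem \ref{main}, (i)]
To each clause $(x,y,z)$ we attach
\begin{itemize}
\item blocks $P_1,P_2,P_3$ of $A$ labeled $x$, and a block $P_4$ of $A$ labeled $z$;
\item blocks $Q_1,Q_2,Q_3$ of $B$ labeled $y$, and an unlabeled block $Q_4=\QQ$ of $B$;
\item blocks $W=\QQ^2\otimes\QQ^2$ and $W'=\QQ^2$ of $C$;
\end{itemize}
and the four pieces
$$
\begin{array}{ll}
\beta_1:P_1\times Q_1\longrightarrow W, & \beta_1(u,v)=u\otimes v,\\[2pt]
\beta_2:P_2\times Q_2\longrightarrow W, & \beta_2(u,v)=u\otimes v-2u_2v_2\,e_2\otimes e_2,\\[2pt]
\beta_3:P_3\times Q_3\longrightarrow W', & \beta_3(u,v)=u*v,\\[2pt]
\beta_4:P_4\times Q_4\longrightarrow W', & \beta_4(u,t)=t\,(e_1+e_2)*u.
\end{array}
$$
Here $u*v=(u_1v_1-u_2v_2,\;u_1v_2+u_2v_1)$ is the commutative product with unit $e_1$ and $e_2*e_2=-e_1$. The result is a network $T$ with coefficients in $\{0,1,-1\}$. In the $l$-th clause, $l=0,1,\dots$, give the blocks $P_1,Q_1,P_2,Q_2,P_3,Q_3,P_4,Q_4$ the values
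$$
8l+1,\quad 8l+4,\quad 8l+2,\quad 8l+3,\quad 8l+5,\quad 8l+8,\quad 8l+6,\quad 8l+7,
$$
and give the subsequent integers to the remaining input blocks. This extends to a weight, so Lemma \ref{pad} produces $\widehat{T}$ in polynomial time.

We shall use the following observations. The vectors of $\Phi_0$ and $\Phi_1$ are invertible for $*$. Multiplication by a vector of $\Phi_0$ preserves each of the two frames, and multiplication by a vector of $\Phi_1$ interchanges them. Both frames are preserved by the map $\sigma(v_1,v_2)=(v_1,-v_2)$, and
\begin{equation}\label{sigma}
\beta_2(e_1,v)=e_1\otimes v, \qquad \beta_2(e_2,v)=e_2\otimes\sigma v.
\end{equation}
Finally, $\beta_1$, $\beta_2$ and $\beta_3$ are symmetric under the exchange of $u$ and $v$, up to the flip of the factors of $W$. Whenever one of $\Phi(x),\Phi(y)$ equals $\Phi_0$, we may thus assume that it is $\Phi(x)$.

Suppose that the answer to (a) is positive. Put $\Phi(x)=\Phi_1$ for the variables in a solution and $\Phi(x)=\Phi_0$ for the rest. In a given clause we may assume that $\Phi(x)=\Phi_0$, and then $\Phi(z)\ne\Phi(y)$. Give $W$ the product frame $\Phi(x)\otimes\Phi(y)$ and $W'$ the frame $\Phi(y)$. By the observations above, the four pieces have free support. Hence $T$ has a free framing over $\QQ$.

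Conversely, consider any free framing of $T$ over $\CC$, and a clause $(x,y,z)$. The piece $\beta_1$ shows that the frame of $W$ is $\Phi(x)\otimes\Phi(y)$. So for $u\in\Phi(x)$ and $v\in\Phi(y)$, the $2\times2$ matrix $\beta_2(u,v)$ has rank one. Its determinant is $-2u_1u_2v_1v_2$. If $\Phi(x)\neq\Phi_0$, then $u_1u_2\neq0$ for some $u\in\Phi(x)$, and therefore $\Phi(y)=\Phi_0$. We may thus assume that $\Phi(x)=\Phi_0$. It follows from (\ref{sigma}) that $\sigma$ preserves $\Phi(y)$.

Next, since $e_1*v=v$, the piece $\beta_3$ shows that the frame of $W'$ is $\Phi(y)$. For $v\in\Phi(y)$, the nonzero vectors $e_1*v$ and $e_2*v$ must be multiples of different basis vectors, so
$$
\Phi(y)=\{(v_1,v_2),\;(-v_2,v_1)\}.
$$
Now $\sigma v$ is proportional to one of these two vectors, which means that $v_1v_2=0$ or $v_1^2=v_2^2$. Hence $\Phi(y)$ is $\Phi_0$ or $\Phi_1$. Lastly, $\beta_4$ shows that multiplication by $e_1+e_2$ takes $\Phi(z)$ to $\Phi(y)$, so $\Phi(z)$ is the other one of these two frames. Exactly one variable of the clause therefore has frame $\Phi_1$, and the set of all variables with this frame solves (a).

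By Proposition \ref{local}, we have proved the implications
\begin{equation}\label{chain}
\begin{aligned}
\mbox{(a) has a solution}\;&\Longrightarrow\;\widehat{T}\mbox{ is free over }\QQ\\
&\Longrightarrow\;\ngo_{\widehat{T}}\otimes\CC\mbox{ has a nice basis}\\
&\Longrightarrow\;\mbox{(a) has a solution}.
\end{aligned}
\end{equation}
Freeness of $\widehat{T}$ over $\FF$ follows from the second condition and implies the third one, so it is equivalent to all of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (ii)]
This time we attach to a clause $(x,y,z)$ blocks $P_1,P_2$ of $A$ labeled $x$ and $z$, a block $Q_1$ of $B$ labeled $y$, an unlabeled block $Q_2=\QQ$ of $B$, a block $W=\QQ^2$ of $C$, and the pieces
$$
\begin{array}{ll}
\gamma_1:P_1\times Q_1\longrightarrow W, & \gamma_1(u,v)=(u_1v_1,\;u_2v_2),\\[2pt]
\gamma_2:P_2\times Q_2\longrightarrow W, & \gamma_2(u,t)=t\,(u_2,u_1).
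\end{array}
$$
Give $P_1,Q_1,P_2,Q_2$ in the $l$-th clause the values $4l+1$, $4l+4$, $4l+2$, $4l+3$, and the subsequent integers to the remaining input blocks. Lemma \ref{pad} applies again. All the pieces of $\widehat{T}$, and hence $\widehat{T}$ itself, have free support in the standard bases.

We claim that in an oblique framing of $T$ over $\CC$, all the $2$-dimensional blocks carry the frame $\Phi_0$. An antichain in $\{1,2\}^3$ has at most three elements, so $\gamma_1(u,v)=0$ for some basis vectors $u$, $v$. Up to scaling and the symmetry $e_1\leftrightarrow e_2$ of $\gamma_1$, we have $u=e_1$ and $v=e_2$. Write the other two basis vectors as $u'=(\alpha,1)$ and $v'=(1,\alpha')$. Then
$$
\gamma_1(u,v')=e_1,\qquad\gamma_1(u',v)=e_2,\qquad\gamma_1(u',v')=(\alpha,\alpha').
$$
As the support is free, $W$ has frame $\Phi_0$ and $\alpha=\alpha'=0$. Thus $P_1$ and $Q_1$ have frame $\Phi_0$. So does $P_2$, because of $\gamma_2$, and the pieces (\ref{det}) give the claim.

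It only remains to choose the orders. Give a block with frame $\Phi_0$ the sign $+$ if $e_1$ precedes $e_2$, and the sign $-$ otherwise. Each piece has a support with two elements, and these are incomparable precisely in the following cases:
\begin{itemize}
\item for (\ref{det}), when $P$ and $Q$ have the same sign;
\item for $\gamma_2$, when $P_2$ and $W$ have the same sign;
\item for $\gamma_1$, when the signs of $P_1$, $Q_1$ and $W$ are not all equal.
\end{itemize}
Hence an oblique framing over $\CC$ gives a solution to (b), and a solution to (b) gives an oblique framing over $\QQ$. By Proposition \ref{local}, $\widehat{T}$ is oblique over $\FF$ if and only if (b) has a solution.
\end{proof}

\begin{remark}
In particular, unless $\mathrm{NP}=\mathrm{coNP}$, no family of obstructions can certify the non-freeness, or the non-obliqueness, of all such tensors by proofs of polynomial length which can be checked in polynomial time.
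\end{remark}

\begin{remark}
We do not know whether the two problems belong to NP. Over $\CC$ they are close to it. Each asks for an invertible triple $g$ such that certain products of two coefficients of $g\cdot T$ vanish. This is a polynomial system of polynomial size, so by Koiran's theorem \cite{Krn} both problems lie in the class AM under the generalized Riemann hypothesis. Our argument does not cover fields of positive characteristic, nor membership in the closures of the sets of free and oblique tensors.
\end{remark}

\section{Nice bases on nilpotent Lie algebras}\label{nice}

A basis of a real Lie algebra is {\it stably Ricci-diagonal} if every left-invariant metric for which it is orthogonal has diagonal Ricci tensor. In that case the Ricci flow preserves the diagonal metrics. By \cite[Theorem 1.1]{LW}, a basis of a nilpotent Lie algebra has this property if and only if it is nice. Nilpotent Lie algebras with a nice basis have been listed up to dimension $9$ in \cite{CR}, and the existence question has been answered for several families in \cite{DG}. No efficient general criterion is to be expected.

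\begin{theorem}\label{lie}
It is NP-hard to decide whether a real $2$-step nilpotent Lie algebra, given by structure constants in $\{0,1,-1\}$, has a nice basis, or equivalently a stably Ricci-diagonal basis. The statement on nice bases also holds over any other subfield of $\CC$.
\end{theorem}

\begin{proof}
Let $\widehat{T}$ be the tensor in the proof of Theorem \ref{main}, (i). If $\widehat{T}$ is free over $\QQ$, then $\ngo_{\widehat{T}}\otimes\FF$ has a nice basis, and any such basis is a nice basis of $\ngo_{\widehat{T}}\otimes\CC$. By (\ref{chain}), $\ngo_{\widehat{T}}\otimes\FF$ has a nice basis if and only if (a) has a solution.
\end{proof}

Every instance without a solution yields an explicit example.

\begin{example}
Take four variables, and their four $3$-element subsets as clauses. A solution to (a) with $r$ elements would satisfy $3r=4$. Thus $\widehat{T}$ is not free, and $\ngo_{\widehat{T}}\otimes\RR$ has no stably Ricci-diagonal basis. Any three of the clauses have exactly one variable in common, which is a solution for them. The Lie algebra built from any three of the clauses therefore does have a nice basis.
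\end{example}

\begin{example}
Take the points of the Fano plane as variables and its lines as clauses. For any choice of signs, some line receives only one sign. The second construction then gives a concise tensor with coefficients in $\{0,1,-1\}$ and free support which is not oblique over $\CC$.
\end{example}

\section{Appendix: Pre-Einstein derivations and nice bases}

We prove Lemma \ref{adapt}, following \cite{Nkl}, \cite[Corollary 3.15]{DL} and \cite[Section 2]{DG}. Let $c_{ij}^k$ be the structure constants of the nice basis $\mathcal{B}=\{X_1,\dots,X_n\}$. A diagonal map with entries $x_1,\dots,x_n$ is a derivation if and only if
\begin{equation}\label{diag}
x_k=x_i+x_j \qquad\mbox{whenever}\quad c_{ij}^k\neq0.
\end{equation}
Let $\psi$ be any derivation and suppose that $c_{ij}^k\ne0$. As $\mathcal{B}$ is nice, the $X_k$-component of $\psi[X_i,X_j]=[\psi X_i,X_j]+[X_i,\psi X_j]$ reads $\psi_{kk}c_{ij}^k=(\psi_{ii}+\psi_{jj})c_{ij}^k$. So the diagonal of $\psi$ solves (\ref{diag}). Let $\vp'$ be the diagonal derivation given by the orthogonal projection of $(1,\dots,1)$ onto the space of real solutions of (\ref{diag}). Then $\sum\vp'_ix_i=\sum x_i$ for all real solutions, and hence for all complex ones. Taking $x_i=\psi_{ii}$, we see that $\vp'$ is pre-Einstein.

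Let $H$ be the algebraic group of all automorphisms of $\ngo$ which preserve the given subspaces, or $H=\Aut(\ngo)$ if none are given. Both $\vp$ and $\vp'$ are semisimple elements of the Lie algebra of $H$. Each of them is therefore tangent to a maximal torus of $H$, and all maximal tori are conjugate (see \cite[Section 11]{Brl}). Hence there is $g\in H$ such that $\vp''=g\vp'g^{-1}$ commutes with $\vp$. The derivation $\vp''$ is again pre-Einstein, and $\psi=\vp-\vp''$ is diagonalizable with real eigenvalues. By (\ref{preE}),
$$
\tr\psi^2=\tr(\vp\psi)-\tr(\vp''\psi)=0.
$$
Thus $\vp=g\vp'g^{-1}$, and $g\mathcal{B}$ consists of eigenvectors of $\vp$. \qed

\begin{thebibliography}{MMM}

\bibitem[BCL]{BCL} M. van den Berg, M. Christandl, V. Lysikov, H. Nieuwboer, M. Walter, J. Zuiddam, Explicit non-free tensors, arXiv:2503.22650.

\bibitem[B]{Brl} A. Borel, {\it Linear algebraic groups}, 2nd ed., Grad. Texts in Math. 126, Springer, 1991.

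\bibitem[CVZ]{CVZ} M. Christandl, P. Vrana, J. Zuiddam, Universal points in the asymptotic spectrum of tensors, {\it J. Amer. Math. Soc.} {\bf 36} (2023), 31--79.

\bibitem[CGL]{CGL} A. Conner, F. Gesmundo, J. M. Landsberg, E. Ventura, Y. Wang, Towards a geometric approach to Strassen's asymptotic rank conjecture, {\it Collect. Math.} {\bf 72} (2021), 63--86; arXiv:1811.05511.

\bibitem[CBR]{CBR} D. Conti, V. del Barco, F. A. Rossi, Ad-invariant metrics on nonnice nilpotent Lie algebras, arXiv:2111.11274.

\bibitem[CR]{CR} D. Conti, F. A. Rossi, Construction of nice nilpotent Lie groups, {\it J. Algebra} {\bf 525} (2019), 311--340.

\bibitem[DG]{DG} J. Der\'e, J. Gantois, Nice bases for Lie algebras, arXiv:2603.16540.

\bibitem[DL]{DL} J. Der\'e, J. Lauret, On Ricci negative solvmanifolds and their nilradicals, {\it Math. Nachr.} {\bf 292} (2019), 1462--1481.

\bibitem[FC]{FC} E. A. Fern\'andez-Culma, On distinguished orbits of reductive representations, {\it J. Algebra} {\bf 396} (2013), 61--81.

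\bibitem[F]{Frn} M. Franz, Moment polytopes of projective $G$-varieties and tensor products of symmetric group representations, {\it J. Lie Theory} {\bf 12} (2002), 539--549.

\bibitem[GJ]{GJ} M. R. Garey, D. S. Johnson, {\it Computers and intractability}, Freeman, 1979.

\bibitem[H]{Hst} J. H{\aa}stad, Tensor rank is NP-complete, {\it J. Algorithms} {\bf 11} (1990), 644--654.

\bibitem[HL]{HllLim} C. J. Hillar, L.-H. Lim, Most tensor problems are NP-hard, {\it J. ACM} {\bf 60} (2013), Art. 45.

\bibitem[KMP]{KMP} J. Klassen, M. Marvian, S. Piddock, M. Ioannou, I. Hen, B. Terhal, Hardness and ease of curing the sign problem for two-local qubit Hamiltonians, arXiv:1906.08800.

\bibitem[K]{Krn} P. Koiran, Hilbert's Nullstellensatz is in the polynomial hierarchy, {\it J. Complexity} {\bf 12} (1996), 273--286.

\bibitem[LW]{LW} J. Lauret, C. Will, On the diagonalization of the Ricci flow on Lie groups, {\it Proc. Amer. Math. Soc.} {\bf 141} (2013), 3651--3663.

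\bibitem[L]{Lvs} L. Lov\'asz, Coverings and colorings of hypergraphs, {\it Proc. 4th Southeastern Conference on Combinatorics, Graph Theory and Computing} (1973), 3--12.

\bibitem[MLH]{MLH} M. Marvian, D. A. Lidar, I. Hen, On the computational complexity of curing the sign problem, arXiv:1802.03408.

\bibitem[N]{Nkl} Y. Nikolayevsky, Einstein solvmanifolds and the pre-Einstein derivation, {\it Trans. Amer. Math. Soc.} {\bf 363} (2011), 3935--3958.

\bibitem[Sc]{Sch} T. J. Schaefer, The complexity of satisfiability problems, {\it Proc. 10th ACM Symposium on Theory of Computing} (1978), 216--226.

\bibitem[Sj]{Sjm} R. Sjamaar, Convexity properties of the moment mapping re-examined, {\it Adv. Math.} {\bf 138} (1998), 46--91.

\bibitem[St1]{Str1} V. Strassen, Relative bilinear complexity and matrix multiplication, {\it J. Reine Angew. Math.} {\bf 375/376} (1987), 406--443.

\bibitem[St2]{Str2} V. Strassen, Degeneration and complexity of bilinear maps: some asymptotic spectra, {\it J. Reine Angew. Math.} {\bf 413} (1991), 127--180.

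\end{thebibliography}

\end{document}
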